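\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lag-free thresholds for sequential tests of forecast calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forecasts that look $h$ steps ahead overlap in time, which complicates their sequential evaluation. The established approach splits the e-values into $h$ interleaved products and raises the rejection threshold $1/\alpha$ by the factor $e\log h$. We show that the correction need not depend on the lag. The test may select, at any time, the $m$ largest products for any $m$, and pay a factor that depends on $m$ alone. For every $\delta>0$, this factor can be taken as $1+\delta$ for $m=1$ and as $\log\log m+(2+o(1))\log\log\log m$ for large $m$, and the coefficient $2$ is optimal. If $m$ is fixed in advance, the optimal factor is
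\[
 \log\log m+\log\log\log m+\tfrac12+\gamma-\log(2\pi)+o(1),
\]
uniformly in $h\ge m$, where $\gamma$ is Euler's constant. We determine the cost of also monitoring the largest product to the same precision, give explicit thresholds for every lag, and solve the case of lag two exactly.
\end{abstract}

\section{Introduction}
A probabilistic forecast is calibrated if its stated probabilities agree with the frequencies at which events occur. Since outcomes arrive one at a time, it is desirable that a test of calibration can be stopped as soon as the evidence suffices. \citet{AHZ} construct such tests from e-values. For one step ahead forecasts, the running product of their e-values is a non-negative supermartingale, and by Ville's inequality calibration can be rejected at level $\alpha$ once the product reaches $1/\alpha$.

At a lag $h>1$, only e-values that are $h$ steps apart may be multiplied. This yields $h$ products, which we call \emph{streams}. Their average is an e-value at each fixed time, but it does not obey Ville's inequality. \citet[Section 4.1]{AHZ} restore validity by comparing the average of the running maxima of the streams with $e\log(h)/\alpha$.

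This correction is charged for all streams, whether or not they contribute to the evidence. Consider a forecaster who issues hourly predictions four days ahead, so that $h=96$. If one stream carries nearly all of the average, a Bonferroni test needs no correction, whereas $e\log h$ exceeds $12$. If the streams are equal, the Bonferroni test loses a factor of $96$. The forecaster does not know in advance which situation will arise. This article develops tests that adapt to the number of contributing streams, and determines the price of doing so.

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:cal} recalls the null hypothesis. Section \ref{sec:e} contains the results. Theorem \ref{thm:free} gives one sequence of thresholds that is valid at all lags and optimal to second order. Theorem \ref{thm:exact} identifies the optimal thresholds for a prescribed number of streams up to a vanishing error, and Proposition \ref{prop:two} settles lag two. All proofs are in Appendix \ref{app}.

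\section{Related literature}\label{sec:lit}
\citet{HZ} introduced the average of interleaved products for comparing probability forecasts. Their stopping rule guards against the worst values of the pending e-values, so it is effective only if these are bounded away from zero. The factor $e\log h$ of \citet{AHZ} requires no such bound. It is also used by \citet{CR1} for forecast comparison and by \citet{GDZ} for inflation forecasts. It stems from the harmonic mean rule of \citet{VW}, who show for $h\ge3$ that the best factor $a_h^H$ for arbitrarily dependent p-values satisfies $a_h^H\le e\log h$ and $a_h^H\sim\log h$. \citet{CR2} apply an adjuster to each stream before averaging. The loss then depends on the amount of evidence, and it is unbounded as $\alpha\to0$.

The work closest in spirit is that of \citet{TGH}. For $K$ e-processes in a common filtration, they show that Simes' test applied to the running maxima needs a correction asymptotic to $\log\log K$, and that using only the first $m$ ranks gives the correction for $m$ hypotheses. Like us, they use potential functions for upper bounds and conditional probabilities in a lottery for lower bounds. Simes' statistic can be smaller than the sum by a factor of order $\log K$, so their results do not give ours.

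Our upper bounds follow the general method of Burkholder, in which a martingale inequality is reduced to finding a suitable concave function. Our lower bounds use posterior matching with random cyclic shifts, a scheme from communication with feedback \citep{LE,SF}.

\section{Probabilistic calibration}\label{sec:cal}
The probability integral transform (PIT) of a predictive distribution function $F$ at the outcome $y$ is $(1-V)F(y-)+VF(y)$, with an independent $V\sim\mathrm{UNIF}(0,1)$. Let $Z_t$ be the PIT of the forecast that is issued at time $t-h$ and verified at time $t$.

\begin{defn}[\citealp{AHZ}]
The forecasts are \emph{probabilistically calibrated at lag $h$} if, for all $t\in\N$, the conditional distribution of $Z_t$ given $Z_1,\dots,Z_{t-h}$ is $\mathrm{UNIF}(0,1)$.
\end{defn}

If $f_t$ is a density on $[0,1]$ chosen from $Z_1,\dots,Z_{t-h}$, then $E_t=f_t(Z_t)$ has conditional expectation one under this hypothesis. Our positive results use only that this expectation is at most one, so they also cover rank calibration, quantile forecasts and forecast comparison. Our negative results hold already for e-values of the form $f_t(Z_t)$; see Appendix \ref{app:systems}.

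\section{E-values}\label{sec:e}
\subsection{E-values in sequential settings}
Fix a distribution $P$ in the null hypothesis and a filtration $(\F_t)$, trivial for $t\le0$. Adapted non-negative random variables $(E_t)_{t\in\N}$ are \emph{sequential e-values at lag $h$} if $\E(E_t\mid\F_{t-h})\le1$ for all $t$. For $1\le k,m\le h$ put
\[
 M_t^{[k]}=\prod_{\substack{1\le s\le t\\ s\equiv k\ (\mathrm{mod}\ h)}}E_s,
 \qquad
 e_t^{(m)}=\frac1h\max_{\substack{I\subset\{1,\dots,h\}\\ |I|=m}}\ \sum_{k\in I}M_t^{[k]}.
\]
Thus $e_t=e_t^{(h)}$ is the average used by \citet{AHZ}, and $e_t^{(m)}$ is the part of it that is due to the $m$ largest streams. The Bonferroni test rejects when $e_t^{(1)}\ge1/\alpha$.

\begin{defn}
A sequence $(c_m)_{m\in\N}$ in $(0,\infty]$ is \emph{valid at lag $h$} if
\begin{equation}\label{eq:valid}
 P\big(e_t^{(m)}\ge c_m/\alpha\ \text{ for some $t\in\N$ and some $m\le h$}\big)\le\alpha
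\end{equation}
for all $\alpha\in(0,1)$ and all sequential e-values at lag $h$ on any filtered probability space. It is \emph{lag-free} if it is valid at every lag. For $2\le m\le h$, a pair $(a,x)$ is \emph{valid for $(m,h)$} if the sequence with $c_1=a$, $c_m=x$ and all other entries infinite is valid at lag $h$.
\end{defn}

\subsection{Thresholds for all lags}
For $0<\eps<1/2$ let
\[
 \psi(\eps)=\frac{1}{1-2\eps}\log\frac{1-\eps}{\eps},
\]
so that $\psi(\eps)=\log(1/\eps)+o(1)$ as $\eps\to0$.

\begin{prop}\label{prop:free}
Let $1=m_0<m_1<\cdots$ be integers, and let $\delta_1,\delta_2,\ldots>0$ have sum $\delta\le1$. Put $\eps_j=\delta_j/\{(1+\delta)\log(8em_j)\}$ and $x_j=\psi(\eps_j)$. Then the sequence
\[
 c_1=1+\delta,\qquad
 c_m=x_i+\frac12+\sum_{j\ge1}\delta_j\min(x_i,x_j)\quad\text{for }m_{i-1}<m\le m_i,
\]
is lag-free.
\end{prop}

Dividing the level among the ranges of $m$ by a union bound would multiply the $j$th threshold by about $1/\delta_j$. Here the weights enter through $\log(1/\delta_j)$ instead. A suitable choice of them is optimal in the following sense.

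\begin{thm}\label{thm:free}
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a lag-free sequence with $c_1=1+\delta$ and
\[
 c_m=\log\log m+(2+o(1))\log\log\log m,\qquad m\to\infty.
\]
\item[(ii)] Every lag-free sequence satisfies
$\displaystyle\limsup_{m\to\infty}\frac{c_m-\log\log m}{\log\log\log m}\ge2$.
\end{itemize}
\end{thm}

\begin{rem}
The value of $c_1$ matters under alternatives. If the $\log E_t$ are independent and identically distributed with finite positive variance, the differences $\log M_t^{[k]}-\log M_t^{[l]}$, $k\ne l$, are asymptotically normal on the scale $\sqrt t$. Hence $e_t^{(1)}/e_t\to1$ in probability, and in the long run the effective correction of $e_t$ is at most $1+\delta$, whatever the lag.
\end{rem}

\subsection{Thresholds for a given number of streams}
If $m$ is chosen in advance, the coefficient $2$ drops to $1$, and the constant term can be identified. With Euler's constant $\gamma$, let
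\[
 c_*=\tfrac12+\gamma-\log(2\pi)=-0.7606\ldots
\]

\begin{thm}\label{thm:exact}
Let $a_m\in(1,\infty]$ satisfy $(a_m-1)\log\log m\to u\in(0,\infty]$, and let
\[
 x_m=\log\log m+\log\log\log m+c,\qquad c\in\mathbb{R}.
\]
For all sufficiently large $m$ and all $h\ge m$, the pair $(a_m,x_m)$ is
\begin{itemize}
\item[(i)] valid for $(m,h)$ if $c>c_*-\log(1-e^{-u})$;
\item[(ii)] not valid for $(m,h)$ if $c<c_*-\log(1-e^{-u})$.
\end{itemize}
\end{thm}

Taking $a_m=\infty$ shows that the optimal factor for $e_t^{(m)}$ alone is
\[
 \log\log m+\log\log\log m+c_*+o(1),
\]
uniformly in $h\ge m$. For $m=h$ this is the best constant in Ville's inequality for $e_t$. Selecting the $m$ streams from arbitrarily many costs only $o(1)$, and so does adding the rule $e_t^{(1)}\ge a/\alpha$ for any fixed $a>1$. The negative parts of both theorems remain true if \eqref{eq:valid} is required only for one fixed $\alpha$.

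For the lags met in practice, the following explicit bound is more useful.

\begin{prop}\label{prop:explicit}
Let $h\ge2$, $0<\eps<1/2$ and $a=1+\eps\log(2h)$. Then $(a,a\psi(\eps))$ is valid for $(h,h)$.
\end{prop}

\begin{table}[ht]
\centering
\caption{Factors multiplying $1/\alpha$. The last two columns are from Proposition \ref{prop:explicit} with $\eps=0.05$, rounded up, and may be used simultaneously.}
\medskip
\begin{tabular}{rrrcc}
\toprule
$h$ & $e\log h$ & $a_h^H$ & factor for $e_t$ & factor for $e_t^{(1)}$\\
\midrule
10 & 6.26 & 4.56 & 3.77 & 1.15\\
20 & 8.14 & 5.48 & 3.88 & 1.19\\
100 & 12.52 & 7.46 & 4.14 & 1.27\\
400 & 16.29 & 9.07 & 4.37 & 1.34\\
\bottomrule
\end{tabular}
\end{table}

\begin{rem}
The factors $e\log h$ and $a_h^H$ apply to the average of the running maxima, while ours apply to current values. This change is necessary. If the streams are set to zero one by one in random order, with the survivors sharing the capital equally, then the average of the maxima is $1+1/2+\dots+1/h$. The two tests can be combined, however. For $h\ge3$ the test of \citet{AHZ} has size at most $\alpha a_h^H/(e\log h)$, and the remaining level can be spent on \eqref{eq:valid}.
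\end{rem}

\subsection{Lag two}
For $h=2$ we have $e_t^{(1)}\le e_t\le2e_t^{(1)}$, so it suffices to consider $a\le x\le2a$.

\begin{prop}\label{prop:two}
Let $0<a\le x\le2a<\infty$. The pair $(a,x)$ is valid for $(2,2)$ if and only if $x\ge1+ae^{x/a-2}$.
\end{prop}

The boundary runs from the Bonferroni test $(1,2)$ to $a=x=e/(e-1)\approx1.58$, the optimal factor for $e_t$ alone. For example, $(1.12,1.68)$ is valid, and both entries are below $e\log2\approx1.88$.

\section{Discussion}
The cost of monitoring multi-step forecasts is governed by the number of streams that carry the evidence, and it grows very slowly with that number. The tests proposed here use the same e-values as existing ones and only require sorting the $h$ current products.

Two questions remain open. We do not know the exact thresholds for any fixed $h\ge3$, and Theorem \ref{thm:free} does not identify the terms beyond second order. Our optimality statements concern the worst case over all sequential e-values. Smaller thresholds may be valid for particular betting strategies.

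\appendix
\section{Proofs of theoretical results}\label{app}

\subsection{Reduction to supermartingales}\label{app:systems}
Let time start at $t_0=1-h$, and let $k(t)\in\{1,\dots,h\}$ be congruent to $t$ modulo $h$. A \emph{system} is a vector $(Y_t^1,\dots,Y_t^h)$ of non-negative supermartingales in one filtration. Its \emph{capital} is $S_t=\sum_kY_t^k$, and its \emph{reading} at time $t$ is $X_t=Y_t^{k(t)}$.

Sequential e-values define the system $Y_t^k=\E(M_{t+h-1}^{[k]}\mid\F_t)/h$, which has $Y_{t_0}^k=1/h$ and $X_t=M_t^{[k(t)]}/h$. Thus $e_t^{(m)}$ is the sum of the $m$ largest among the last $h$ readings. Conversely, if a system has $Y_t^k=1/h$ for $t\le0$, then $E_t=X_t/X_{t-h}$, with $0/0=0$, are sequential e-values with the same readings.

\begin{lem}\label{lem:reduce}
Let $\alpha\le\lambda<1$. Suppose that a system of $m$ streams starting at $1/m$ satisfies, with probability greater than $\lambda$, $e_t^{(i)}\ge c_i/\lambda$ for some $t$ and $i\le m$. Then \eqref{eq:valid} fails at level $\alpha$ for every $h\ge m$.
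\end{lem}

\begin{proof}
At time $1$, set all $h$ streams to zero with probability $1-\alpha/\lambda$. Otherwise choose $m$ streams uniformly at random, give each the value $\lambda/(\alpha m)$, and set the others to zero. This is a martingale step. From the next cycle on, run the given system, multiplied by $\lambda/\alpha$, on the chosen streams, advancing it whenever one of them is read. The event in \eqref{eq:valid} then has probability greater than $\alpha$.
\end{proof}

All counterexamples below can be realized by calibrated forecasts. In each of them $\F_t$ is generated by a real random variable $H_t$. Take $H_t$ as the outcome and its conditional distribution given $\F_{t-h}$ as the forecast. These forecasts are calibrated at lag $h$. Almost surely, $H_t$ is the $Z_t$-quantile of its forecast, so by induction it is a function of $Z_1,\dots,Z_t$. Hence $E_t=f_t(Z_t)$, where $f_t\ge0$ is determined by $Z_1,\dots,Z_{t-h}$ and has integral at most one. Adding a constant to make $f_t$ a density only increases the streams.

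\subsection{Some special functions}
For $\theta>0$ and $q>0$ define
\begin{gather*}
 L_\theta(q)=\theta q+\frac{\theta}{e^\theta-1},\qquad
 \beta_0(q)=\inf_{\theta>0}L_\theta(q),\qquad
 T(s)=\int_{e^{-s}}^1\frac{\diff q}{\beta_0(q)},\qquad
 \omega(\theta)=\frac{1-e^{-\theta}}{\theta},\\
 R(\theta)=\frac1{1-e^{-\theta}}-\frac1\theta,\qquad
 q_*(\theta)=\frac{\theta R(\theta)}{e^\theta-1},\qquad
 A_*(\theta)=\frac12+\int_0^\theta\frac{2R(s)-1}{s}\diff s.
\end{gather*}
We have $L_\theta(q)\ge\theta q+e^{-\theta}$, $R(0+)=1/2<R<1$ and $\omega\ge e^{-\theta/2}$. Differentiation gives
\begin{equation}\label{eq:identities}
 \Big(\frac{\theta}{e^\theta-1}\Big)'=-q_*,\qquad(\log\omega)'=R-1,\qquad
 (\theta R)'=1-q_*,\qquad(R\omega)'=-\omega A_*'.
\end{equation}

\begin{lem}\label{lem:special}
As $s\to\infty$, we have $\beta_0(e^{-s})\sim se^{-s}$, and both $A_*(s)$ and $T(s)$ equal $\log s+c_*+o(1)$.
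\end{lem}

\begin{proof}
Since $A_*'(\theta)=1/\theta+O(\theta^{-2})$, the difference $A_*(\theta)-\log\theta$ has a limit $c$. Integration by parts gives
$\int_0^\infty e^{-z\theta}A_*'(\theta)\diff\theta=-\log z-\gamma+c-1/2+o(1)$ as $z\to0$. By Binet's first formula, the same integral is
\[
 2\int_0^\infty\Big(\frac1{e^\theta-1}-\frac1\theta+\frac12\Big)\frac{e^{-z\theta}}{\theta}\diff\theta
 =2\log\Gamma(z)-(2z-1)\log z+2z-\log(2\pi),
\]
which is $-\log z-\log(2\pi)+o(1)$. Thus $c=c_*$.

Differentiating the identity $L_\theta(q_*(\theta))=e^{-\theta}/\omega^2$ gives $\theta q_*'=-(2R-1)e^{-\theta}/\omega^2$. Hence $q_*$ decreases from $1/2$ to $0$, and $L_\theta(q)$ is convex in $\theta$. It follows that $\beta_0=1$ on $[1/2,1]$, that $\beta_0(q_*(\theta))=e^{-\theta}/\omega^2$, and that $-q_*'/\beta_0(q_*)=A_*'$. So $T(s)=A_*(\theta)$ when $e^{-s}=q_*(\theta)$. Finally, $s\sim\theta$ and $\beta_0(q_*)/q_*\sim\theta$ as $\theta\to\infty$.
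\end{proof}

\subsection{A constrained entropy}
Let $\beta:(0,1]\to(0,\infty)$ be continuous with $x_\beta=\int_0^1\diff q/\beta(q)<\infty$. For $0\le A<x_\beta$, define $q_\beta(A)$ by $\int_{q_\beta(A)}^1\diff q/\beta(q)=A$, so that $q_\beta'=-\beta(q_\beta)$. We call $\beta$ \emph{compatible} with a finite set $\mathcal R\subset[0,\infty)^2$ if for every $\theta>0$ there is $(\lambda,\mu)\in\mathcal R$ with
\begin{equation}\label{eq:compatible}
 \beta(q)\le\lambda L_\theta(q)+\mu\,\theta q\log(1/q)\qquad\text{for all }q\in(0,1].
\end{equation}

A \emph{ledger} on a finite set $K$ is a finite family of pairs $(D_j,A_j)$, including $(K,0)$, with nested sets $D_j\subset K$ and $0\le A_j<x_\beta$. In the application, $A_j$ is the sum of the readings since some recent time, and $D_j$ contains the streams not read since then. Writing $p(D)=\sum_{i\in D}p_i$, the \emph{potential} of the ledger is
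\[
 \Phi(y)=\inf\Big\{\sum_{i\in K}y_i\log\frac1{p_i}:\ p\in(0,1]^K,\ p(D_j)\le q_\beta(A_j)\text{ for all }j\Big\},\qquad y\in[0,\infty)^K.
\]
It is non-negative, concave, increasing and positively homogeneous.

\begin{lem}\label{lem:read}
Let $\beta$ be compatible with $\mathcal R$, let $k$ belong to every $D_j$, and put $S=y(K)$. Suppose that
\begin{equation}\label{eq:small}
 \lambda S+\mu\,(\Phi(y)+y_k\log2)<1\qquad\text{for all }(\lambda,\mu)\in\mathcal R.
\end{equation}
Then $A_j+y_k<x_\beta$ for all $j$, and the ledger consisting of $(K,0)$ and the pairs $(D_j\setminus\{k\},A_j+y_k)$ has potential at most $\Phi(y)$ at $y$.
\end{lem}

\begin{proof}
The case $y_k=0$ is trivial, so let $y_k>0$.

\emph{Step 1: a formula for the potential of any ledger.} Coordinates with $y_i=0$ can be deleted. Put $q_j=q_\beta(A_j)$, add the pair $(D_0,q_0)=(\emptyset,0)$, and let
\[
 f(w)=\max_j\{y(D_j)-wq_j\},\qquad w\ge0.
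\]
Except at finitely many breakpoints, the maximum is attained by a unique pair $(D(w),\bar q(w))$, and $\bar q=-f'$. The sets $D(w)$ decrease from $K$ to $\emptyset$. Let $w_i=\sup\{w:i\in D(w)\}$ and $p_i=y_i/w_i$. Continuity of $f$ at the breakpoints shows that $p(D(w))=\bar q(w)$.

Each $D_j$ lies between $D(w+)$ and $D(w-)$ for some breakpoint $w$, and there $y(D_j)-wp(D_j)=f(w)\ge y(D_j)-wq_j$. So $p$ is feasible. It is optimal, since every feasible $p'$ satisfies
\[
 \sum_iy_i\log\frac{p_i'}{p_i}\le\sum_iw_i(p_i'-p_i)=\int_0^\infty\{p'(D(w))-\bar q(w)\}\diff w\le0.
\]
With $H(y)=\sum_iy_i\log(1/y_i)$ we therefore have $\Phi(y)=H(y)+\sum_ip_iw_i\log w_i$. Also $\Phi(y)=\int_0^\infty\sum_{i\in D(w)}p_i\log(1/p_i)\diff w$. Hence
\begin{equation}\label{eq:formula}
 \Phi(y)=H(y)+\int_0^\infty\bar q(w)(1+\log w)\diff w,\qquad
 \int_0^\infty\bar q\diff w=S,\qquad
 \int_0^\infty\bar q\log\frac1{\bar q}\diff w\le\Phi(y).
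\end{equation}

\emph{Step 2: reading coordinate $k$ gradually.} Put $d^*=x_\beta-\max_jA_j$. For $0\le d\le y_k$ with $d<d^*$, move mass $d$ from $k$ to a new coordinate that lies in no $D_j$. Replace each $A_j$ by $A_j+d$, and add the pair formed by the enlarged index set and $0$. Denote the resulting quantities by $\Phi_d$, $f_d$ and $\bar q_d$, so that
\[
 f_d(w)=\max\Big\{0,\ S-w,\ \max_{j\ne0}\big[y(D_j)-d-wq_\beta(A_j+d)\big]\Big\}.
\]
Let $\phi(d)=H(y)+\int_0^\infty\bar q_d(w)(1+\log w)\diff w$. Splitting coordinate $k$ raises $H$ by at most $y_k\log2$, so $\Phi_d\le\phi(d)+y_k\log2$. Moreover $\phi(0)=\Phi(y)$, and if $y_k<d^*$, then $\phi(y_k)$ is the potential of the new ledger. Integration by parts gives
\[
 \phi(d')-\phi(d)=\int_0^\infty\frac{f_{d'}(w)-f_d(w)}{w}\diff w.
\]
The integrand is bounded by one and has bounded support, locally uniformly in $d$ and $d'$. So $\phi$ is continuous.

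For $d>0$ there are $d\le w_-\le w_+<\infty$ such that $\bar q_d=1$ on $(0,w_-)$, $0<\bar q_d<1$ on $(w_-,w_+)$, and $\bar q_d=0$ beyond $w_+$. The function $f_d(w)$ is locally Lipschitz in $d$. For all but finitely many $w$, its derivative in $d$ is $w\beta(\bar q_d(w))-1$ on $(w_-,w_+)$ and zero elsewhere. With $\theta=\log(w_+/w_-)$, dominated convergence yields
\[
 \phi'(d)=\int_{w_-}^{w_+}\beta(\bar q_d(w))\diff w-\theta.
\]
This vanishes if $\theta=0$. Otherwise $(w_+-w_-)/(e^\theta-1)=w_-$, and therefore $\int_{w_-}^{w_+}L_\theta(\bar q_d)\diff w=\theta S$. By \eqref{eq:compatible} and \eqref{eq:formula}, for some $(\lambda,\mu)\in\mathcal R$,
\[
 \phi'(d)\le\theta\,\big\{\lambda S+\mu(\phi(d)+y_k\log2)-1\big\}.
\]
As \eqref{eq:small} is strict, there is $\eps>0$ such that $\phi'(d)\le0$ whenever $\phi(d)<\phi(0)+\eps$. Hence $\phi$ is non-increasing.

If $d^*<y_k$, then $\Phi_d\ge(y_k-d^*)\log(1/q_\beta(\max_jA_j+d))\to\infty$ as $d\uparrow d^*$, a contradiction. So $y_k\le d^*$. Since \eqref{eq:small} also holds for a slightly larger multiple of $y$, in fact $y_k<d^*$, and $\phi(y_k)\le\phi(0)$.
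\end{proof}

To remove the dependence on $h$, we pool the small streams into one coordinate. Consider a system, a number $\eta\in(0,1]$, and stopping times $\rho_k$ with $Y_{\rho_k}^k\ge\eta$ on $\{\rho_k<\infty\}$. We say that stream $k$ \emph{wakes} at time $\rho_k$, and that the reading $X_t$ is \emph{counted} if $\rho_{k(t)}\le t$. Let $W_t$ be the sum of the counted readings in $(t-h,t]$, and put
\[
 K_t=\{0\}\cup\{k:\rho_k<t\},\qquad Y_t^0=\sum_{k:\rho_k\ge t}Y_t^k,\qquad
 S_t^\circ=\sum_{k:\rho_k>t}Y_t^k,\qquad\ell=\log(2e/\eta).
\]
The ledger at time $t$ has one pair $(D,A)$ for each $s\in(t-h,t]$ with $s\ge t_0$. Here $A$ is the sum of the counted readings in $[s,t)$, and $D$ is $K_t$ without the streams that gave these readings. Its potential $\Phi_t$ is determined at time $t-1$, and is defined as long as all earlier $W_s$ are below $x_\beta$. Let
\[
 \Gamma_t=\Phi_t\big((Y_t^k)_{k\in K_t}\big)+S_t\log2+Y_t^0\log(e/\eta).
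\]
Then $\Gamma_{t_0}=\ell S_{t_0}$ and $\Gamma_t\ge\ell S_t^\circ$.

\begin{lem}\label{lem:step}
Let $\beta$ be compatible with $\mathcal R$. On the event that $\Gamma_t$ is defined, $S_t\le1$, and $\lambda S_t+\mu(\Gamma_t-\ell S_t^\circ)<1$ for all $(\lambda,\mu)\in\mathcal R$, we have $W_t<x_\beta$ and $\E(\Gamma_{t+1}\mid\F_t)\le\Gamma_t$.
\end{lem}

\begin{proof}
First remove the streams that wake at time $t$ from the pool, one by one. The pool belongs to all sets of the ledger, and so does each new coordinate. If mass $w\ge\eta$ is split from a pool of mass $y_0\le1$, dividing $p_0$ proportionally shows that the potential rises by at most
\[
 w\log\frac{y_0}{w}+(y_0-w)\log\frac{y_0}{y_0-w}\le w\log(e/\eta).
\]
So the potential $\Phi$ after these splits satisfies $\Phi+S_t\log2+S_t^\circ\log(e/\eta)\le\Gamma_t$.

If $X_t$ is counted, then $X_t\le S_t-S_t^\circ$, and hence $\Phi+X_t\log2\le\Gamma_t-\ell S_t^\circ$. Stream $k(t)$ was not read in $(t-h,t)$, so it belongs to all sets of the ledger. By Lemma \ref{lem:read}, $W_t<x_\beta$ and recording $X_t$ does not raise the potential. If $X_t$ is not counted, there is nothing to record. Discarding the oldest pair cannot raise the potential either, and it gives the ledger at time $t+1$. Given $\F_t$, the variable $\Gamma_{t+1}$ is thus a concave increasing function of $(Y_{t+1}^1,\dots,Y_{t+1}^h)$ whose value at $(Y_t^1,\dots,Y_t^h)$ is at most $\Gamma_t$. Jensen's inequality completes the proof.
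\end{proof}

\subsection{Upper bounds}
For $0<\eps<1/2$ and $q=e^{-s}$, let $\beta^\eps(q)=q(1+\eps s)(1+(1-\eps)s)$. With $z=q(1+\eps s)$ we have $\log(1/z)\ge(1-\eps)s$, so
\[
 \beta^\eps(q)\le z(1+\log(1/z))\le\theta z+e^{-\theta}\le L_\theta(q)+\eps\theta qs.
\]
Thus $\beta^\eps$ is compatible with $\{(1,\eps)\}$. Integration gives $x_{\beta^\eps}=\psi(\eps)$.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Multiply the system by $\alpha$ and use $\beta^\eps$. Treat all streams as awake before $t_0$, so that the pool is empty and no splitting occurs. Then Lemma \ref{lem:step} holds with $S_t^\circ=0$, and $\Gamma_{t_0}=\alpha\log(2h)$. The process $G_t=S_t+\eps\Gamma_t$, stopped when it first reaches $[1,\infty)$, is a non-negative supermartingale starting at $a\alpha$. By Ville's inequality it stays below one with probability at least $1-a\alpha$. On that event $\alpha e_t^{(1)}<1$ and $\alpha e_t<\psi(\eps)$ for all $t$. Replace $\alpha$ by $\alpha/a$.
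\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Multiply the system by $\alpha$. Let $\rho_k^j$ be the first time at which $Y_t^k\ge1/(2m_j)$, and put
\[
 \hat Y_t^k=Y_t^k\Big/\Big(1+\sum_j\delta_j\one\{\rho_k^j\le t\}\Big).
\]
The denominator increases with $t$, so $\hat Y$ is a system, with capital $\hat S$ and readings $\hat X$. For each $j$, apply the construction above to $\hat Y$, with $\beta^{\eps_j}$, the waking times $\rho_k^j$ and $\eta_j=1/(4m_j)$. This gives $W^j$, $\Gamma^j$ and $\hat S^{\circ,j}$. Since $\ell_j=\log(8em_j)$ and $\eps_j\ell_j=\delta_j/(1+\delta)$,
\[
 G_t:=\frac{S_t}{1+\delta}+\sum_j\eps_j\Gamma_t^j
 =\hat S_t+\sum_j\eps_j\big(\Gamma_t^j-\ell_j\hat S_t^{\circ,j}\big).
\]
All terms on the right are non-negative, so Lemma \ref{lem:step} applies for every $j$ as long as $G_t<1$. By the first expression, the stopped process $G$ is a supermartingale with $G_{t_0}\le\alpha$. With probability at least $1-\alpha$, therefore, $\hat S_t<1$ and $W_t^j<x_j$ for all $t$ and $j$.

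On this event every reading $X_t$ is below $1+\delta$. Among the last $h$ readings of $Y$, those counted for index $i$ have sum at most $W_t^i+\sum_j\delta_j\min(W_t^i,W_t^j)$, by the definition of $\hat Y$. Any $m\le m_i$ of the others have sum less than $1/2$. Hence $\alpha e_t^{(m)}<c_m$ for all $t$ and $m\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(i)]
We may assume $\delta\le1$. For $j\ge1$ take $m_j=2^{2^j}$ and $\delta_j$ proportional to $(j\log(j+1))^{-2}$. Then $x_j=j\log2+2\log j+2\log\log(j+1)+O(1)$, so $\sum_j\delta_jx_j<\infty$. For $m_{i-1}<m\le m_i$ we have $c_m=x_i+O(1)$ and $\log\log m=i\log2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
Choose $u'\in(0,u)$ and $\sigma\in(0.9,1)$ with $c+\log(1-e^{-u'})>c_*-2\log\sigma$. Put
\[
 \eta=\frac1{m\log m},\qquad C=\frac{x_m}{1+m\eta},\qquad
 \underline r=\frac{\ell}{e^{u'}-1},\qquad\overline r=\underline r+\ell,\qquad
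 v(r)=C+\log(r/\overline r),
\]
where $\ell=\log(2e/\eta)\sim\log m$. Note that $v(\underline r)=C-u'$. For $r\in[\underline r,\overline r]$ and $q=e^{-s}$ let
\[
 g_r(s)=v(r)+\sigma^2(s/r-4)_+,\qquad
 I_r=\int_0^1\frac{\diff q}{g_r(s)\beta_0(q)},\qquad
 \beta_r(q)=I_r\,g_r(s)\beta_0(q),
\]
so that $x_{\beta_r}=1$. We write $v=v(r)$. The estimates below hold for large $m$, uniformly in $r$, and do not involve $h$. In particular $v\ge4$.

\emph{Step 1: $I_r\le1$.} Let $\zeta$ be a random variable with $P(\zeta>z)=1/(1+z)$, $z\ge0$, so that $\E\log\zeta=0$. By Fubini's theorem and Lemma \ref{lem:special},
\[
 vI_r=\E\,T(4r+vr\zeta/\sigma^2)=\log r+\log v+c_*-2\log\sigma+o(1).
\]
On the other hand, $v=\log r+\log v+c+\log(1-e^{-u'})+o(1)$, which is larger.

\emph{Step 2: $\beta_r$ is compatible with $\{(v,0),(v-1,1/r)\}$.} We use the first pair for $\theta\le3r$ and the second for $\theta>3r$, and verify \eqref{eq:compatible} for $g_r\beta_0\ge\beta_r$. By Lemma \ref{lem:special}, for $s\ge2r$,
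\[
 \beta_0(q)\le sq/\sigma,\qquad g_r(s)\beta_0(q)\le(v-1)e^{-\sigma s}.
\]
If $s\ge2r$ and $\theta\le\sigma s$, this gives $g_r\beta_0\le(v-1)L_\theta$, which suffices for either pair. Three cases remain.
\begin{itemize}
\item If $\theta\le3r$, then $s\le4r$, so $g_r\beta_0=v\beta_0\le vL_\theta$.
\item If $\theta>3r$ and $s<2r$, concavity of $\beta_0$ gives $\beta_0(q)\le2rq/\sigma$. So $g_r\beta_0\le3r(v-1)q\le(v-1)L_\theta$.
\item If $\theta>3r$, $s\ge2r$ and $\theta>\sigma s$, then $\beta_0(q)\le\theta q/\sigma^2$ and $g_r\le v-1+\sigma^2s/r$. So $g_r\beta_0\le(v-1)L_\theta+\theta qs/r$.
\end{itemize}

\emph{Step 3: monotonicity in $r$.} The derivative $\partial_s\log g_r(s)=\one\{s>4r\}/\{s+r(v(r)/\sigma^2-4)\}$ is non-increasing in $r$. For $r'<r$, the ratio of the probability densities $1/\beta_{r'}$ and $1/\beta_r$ is therefore non-decreasing in $q$, which implies $q_{\beta_{r'}}\ge q_{\beta_r}$. If $\Gamma_t^r$ denotes $\Gamma_t$ computed with $\beta_r$, it follows that $\Gamma_t^{r'}\le\Gamma_t^r$.

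\emph{Step 4: the supermartingale.} Multiply the system by $\alpha/C$, and let each stream wake when it first reaches $[\eta,\infty)$. Starting from $r_{t_0}=\overline r$, define
\[
 G_t=(v(r_t)-1)S_t+\frac{\underline rS_t+\Gamma_t^{r_t}}{r_t},\qquad
 r_{t+1}=\min\big(r_t,\ \underline r+\Gamma_t^{r_t}/S_t\big),
\]
with $r_{t+1}=r_t$ if $S_t=0$. Then $G_{t_0}=\alpha$. The function $r\mapsto\log r+z/r$ increases for $r\ge z$, and hence
\[
 v(r_{t+1})S_t\le(v(r_{t+1})-1)S_t+\frac{\underline rS_t+\Gamma_t^{r_t}}{r_{t+1}}\le G_t.
\]
If $G_t<1$, these inequalities and Steps 2 and 3 allow us to apply Lemma \ref{lem:step} with $\beta_{r_{t+1}}$, which is known at time $t$. We obtain $W_t<1$, $S_t<1/(C-u')$ and $\E(G_{t+1}\mid\F_t)\le G_t$. By Ville's inequality, with probability at least $1-\alpha$ and for all $t$,
\[
 \alpha e_t^{(m)}<C(1+m\eta)=x_m,\qquad
 \alpha e_t^{(1)}<\frac{C}{C-u'}=1+\frac{u'+o(1)}{\log\log m}\le a_m.\qedhere
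\]
\end{proof}

\subsection{Lower bounds}
We construct streams that are proportional to the posterior probabilities of the location of a hidden point. In each round, information is released so as to give a small chance of a large sum of readings. Write $\bar z=\max(z,1/2)$.

\begin{lem}\label{lem:lower}
For every $\delta>0$ there is $\kappa>0$ such that the following holds for large $m$. Let $\frac12\log\log m\le x\le2\log\log m$, let $1\le m'\le m^\kappa$ be an integer, and let $z_*\in[0,1)$ satisfy
\begin{equation}\label{eq:budget}
 \int_{z_*}^1\bar z^{-1}e^{x\bar z-c_*}\diff z\le e^{-4\delta}\log m.
\end{equation}
Then there is a system of $m$ streams, starting at $1/m$ and running for a fixed number of cycles, such that with probability at least $1-m^{-\kappa}$ either $e_t\ge x$ for some $t$, or $z_*>0$ and at the end $m'$ streams have the value $1/(m'z_*)$.
\end{lem}

\begin{proof}
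\emph{Step 1: the signal.} Fix $\theta_0>0$. Under a measure $Q$, let $B\ge\theta_0$ satisfy $Q(B>\theta)=R(\theta)\omega(\theta)/\omega(\theta_0)$ for $\theta\ge\theta_0$; this function decreases by \eqref{eq:identities}. Given $B$, let $J>\theta_0$ have hazard rate
\[
 \lambda_B(\theta)=\frac1{e^\theta-1}+\one\{B\le\theta\}.
\]
On $\{B\ge\theta\}$ we have $Q(J>\theta\mid B)=(1-e^{-\theta_0})/(1-e^{-\theta})$, so $Q(J>\theta,B>\theta)=R(\theta)\theta_0/\theta$. The survival function $\bar F$ of $J$ thus solves $-\bar F'=\bar F/(1-e^{-\theta})-R\theta_0/\theta$ with $\bar F(\theta_0)=1$. Consequently,
\[
 Q(J>\theta)=\theta_0/\theta,\qquad Q(B>J\mid J=\theta)=q_*(\theta).
\]

Let $\Lambda(B,J)$ be the conditional density of $J$ given $B$, divided by its marginal density. The logarithms of the conditional and the marginal survival function, evaluated at $J$, both have mean $-1$. So $\E_Q\log\Lambda=\E_Q\log(J\lambda_B(J))$, and by \eqref{eq:identities},
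\[
 \E_Q\log\Lambda=\theta_0\int_{\theta_0}^\infty\frac{-\log\omega-\theta q_*}{\theta^2}\diff\theta
 =\theta_0\Big[R+\frac{\log\omega}{\theta}\Big]_{\theta_0}^\infty\le\theta_0.
\]

The measure $Q(B\in\mathrm{d}\theta,J>B)$ has an atom $1-R(\theta_0)$ at $\theta_0$ and density $A_*'(\theta)\theta_0/\theta$ above it. Since $A_*'(\theta)-1/\theta$ is integrable on $(\theta_0,\infty)$, Lemma \ref{lem:special} gives, as $p\to0$,
\begin{align*}
 \tau(p):=\E_Q\frac{\one\{J>B\}}{\theta_0/B+p}
 &=\frac{1-R(\theta_0)}{1+p}+\int_{\theta_0}^\infty\frac{A_*'(\theta)\diff\theta}{1+p\theta/\theta_0}\\
 &=\log\frac{\theta_0}{p}+c_*+\big[1-R(\theta_0)-A_*(\theta_0)\big]+o(1).
\end{align*}
The bracket tends to zero with $\theta_0$. We fix $\theta_0$ so that
\begin{equation}\label{eq:tau}
 \tau(p)\ge\log(\theta_0/p)+c_*-\delta\qquad\text{for all small }p.
\end{equation}
As $\Lambda/J^2$ is bounded, $\E_Q\Lambda^s$ is finite for $0<s<1/2$, and $s^{-1}\log\E_Q\Lambda^s\to\E_Q\log\Lambda$ as $s\downarrow0$. We fix $s\in(0,1/2)$ with $\log\E_Q\Lambda^s\le s\theta_0e^\delta$, and put $\kappa=s(1-e^{-\delta})/4$.

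\emph{Step 2: the rounds.} Let $r(z)=\theta_0\bar ze^{c_*-2\delta-x\bar z}$, which is non-increasing in $z$, and $N=\lceil\int_{z_*}^1\diff z/r(z)\rceil$. By \eqref{eq:budget}, $N\theta_0e^\delta\le e^{-\delta}\log m+O(1)$. Define $z_n$ by $\int_{z_n}^1\diff z/r(z)=n$ for $0\le n<N$, and let $z_N=z_*$. Then $z_{n-1}-z_n\le r(z_n)$.

Under $Q$, let $\xi,V_1,\dots,V_N$ be independent and uniform on $(0,1)$, and let $b$ be the quantile function of $B$. In round $n$, let $F_{n-1}$ be the conditional distribution function of $\xi$ given $(V_i,J_i)_{i<n}$. Put
\[
 U_n=F_{n-1}(\xi)+V_n\ (\mathrm{mod}\ 1),\qquad B_n=b(U_n),
\]
and draw $J_n$ given $B_n$ as in Step 1. Given $(V_i,J_i)_{i<n}$ and $V_n$, the variable $U_n$ is uniform. By Bayes' formula, the posterior density $f_n$ therefore satisfies $f_n(\xi)=\prod_{i\le n}\Lambda(B_i,J_i)$. Because of the shifts $V_i$, the pairs $(B_i,J_i)$ are independent copies of $(B,J)$.

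Divide $(0,1)$ into $m$ equal cells, and let $\pi_n(k)$ be the posterior probability of cell $k$ after round $n$. By Jensen's inequality, for $n\le N$,
\[
 \E_Q\sum_k\pi_n(k)^{1+s}\le m^{-s}\,\E_Qf_n(\xi)^s=m^{-s}(\E_Q\Lambda^s)^n=O(m^{-4\kappa}).
\]
Since $N=O(\log m)$, Markov's inequality gives, for large $m$,
\begin{equation}\label{eq:cells}
 Q\big(\pi_n(k)>m^{-\kappa}\text{ for some }k\text{ and }n\le N\big)\le m^{-\kappa}.
\end{equation}

\emph{Step 3: the system.} Each round takes two cycles, that is, $2m$ time steps. The shift $V_n$ is revealed at the first step and $J_n$ at the last. The map $\xi\mapsto U_n$ sends the cells to consecutive arcs of a circle, of lengths $\pi_{n-1}(k)$. One arc contains $0$. The others are intervals $[u_i,u_{i+1})$, $i=1,\dots,m-1$, whose indices as cells are read in this order at $m-1$ consecutive steps strictly inside the round. At the $i$th of these steps we reveal whether $J_n>b(u_i)$. This defines the filtration.

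Under $P$, draw an independent and unobserved $\nu\in\{1,\dots,N+1\}$ with $P(\nu>n)=z_n$ for $n\le N$. Generate the observations as under $Q$, except that, if $\nu\le N$, the signal $J_\nu$ is replaced by $\infty$ and nothing is revealed afterwards. Let $Y_t^k$ be the density on $\F_t$ of the part of $Q(\,\cdot\,\cap\{\xi\in\text{cell }k\})$ that is absolutely continuous with respect to $P$. These are non-negative $P$-supermartingales starting at $1/m$. By \eqref{eq:cells}, with $P$-probability at least $1-m^{-\kappa}$ we have $\pi_n(k)\le m^{-\kappa}$ for all $k$ and $n<\nu$. We work on this event.

Suppose that $\nu=n\le N$. The reading for the $i$th interval in round $n$ is
\[
 \frac{\int_{u_i}^{u_{i+1}}Q(J>b(u_i)\mid B=b(u))\diff u}{z_n\theta_0/b(u_i)+z_{n-1}-z_n}
 \ge\chi(u_i)\int_{u_i}^{u_{i+1}}Q(J>B\mid B=b(u))\diff u,
\]
where $\chi(u)=1/\{\bar z_n\theta_0/b(u)+r(z_n)\}$. The function $\chi$ is increasing and bounded by $1/r(z_n)=O(\log^2m)$, and all arcs have length at most $m^{-\kappa}$. Replacing $\chi(u_i)$ by $\chi(u)$ and including the omitted arc thus changes the sum over $i$ by at most $2m^{-\kappa}/r(z_n)\le\delta$. By \eqref{eq:tau}, the readings sum to at least
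\[
 \bar z_n^{-1}\,\tau\big(r(z_n)/\bar z_n\big)-\delta\ge\bar z_n^{-1}(x\bar z_n+\delta)-\delta\ge x.
\]

If $\nu=N+1$, then $z_*>0$ and the final values are $\pi_N(k)/z_*$. A probability vector with entries at most $1/m'$ is a mixture of uniform distributions on sets of size $m'$, these being the extreme points of the set of such vectors. One further martingale step gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
Put $\lambda=1-1/\log m$, $x=x_m/\lambda$, $z_*=\lambda/a_m$ and $m'=1$. Since $x(1-z_*)\to u$, the integral in \eqref{eq:budget} is asymptotic to
\[
 (1-e^{-u})e^{x-c_*}/x\sim(1-e^{-u})e^{c-c_*}\log m.
\]
So \eqref{eq:budget} holds for some $\delta>0$ and all large $m$. Keep the system of Lemma \ref{lem:lower} constant for one more cycle. With probability at least $1-m^{-\kappa}>\lambda$, it satisfies $e_t^{(m)}\ge x_m/\lambda$ or $e_t^{(1)}\ge a_m/\lambda$ for some $t$. Apply Lemma \ref{lem:reduce}.
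\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(ii)]
Suppose that $c_m\le\log\log m+(2-\eps)\log\log\log m$ for some $\eps\in(0,1)$ and all large $m$. Take $\kappa$ from Lemma \ref{lem:lower} with $\delta=1$, choose an integer $d\ge1/\kappa$, and put
\[
 m_j=2^{d^j},\qquad l_j=\log\log m_j\sim j\log d,\qquad
 x_j=l_j+(2-\eps)\log l_j+1,\qquad p_j=e^{-7}l_j^{\eps-2}.
\]
For large $j$, the lemma applies with $m=m_j$, $m'=m_{j-1}$, $x=x_j$ and $z_*=1-p_j$, because the integral in \eqref{eq:budget} is at most $p_je^{x_j-c_*}\le e^{-4}\log m_j$.

Start with $m_{2n}$ streams and run these systems for $j=2n,2n-1,\dots,n+1$. Each is run on the $m_j$ streams left by its predecessor and is multiplied by their capital, which is at least one. Apart from the exceptional events, either $e_t^{(m_j)}\ge x_j$ at some stage, or we are left with $m_n$ equal streams of capital at least $1+np_{2n}$. In the latter case apply the lemma with $m=m_n$, $x=l_n$ and $z_*=0$, for which the integral in \eqref{eq:budget} is $o(\log m_n)$. This gives $e_t^{(m_n)}\ge l_n(1+np_{2n})\ge x_n$ for large $n$, since $l_nnp_{2n}$ is of order $n^\eps$.

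The exceptional events have total probability at most $\sum_{j\ge n}m_j^{-\kappa}<1/x_{2n}$. With $\lambda=1-1/x_{2n}$ we have $\lambda x_j\ge x_j-1\ge c_{m_j}$ for $n\le j\le2n$. By Lemma \ref{lem:reduce}, the sequence is not valid at lag $m_{2n}$ for large $n$.
\end{proof}

\subsection{Lag two}
\begin{proof}[Proof of Proposition \ref{prop:two}]
Put $b=a/x\in[1/2,1]$ and $r_0=be^{1/b-2}\le b$. The condition in the proposition reads $x(1-r_0)\ge1$.

\emph{Sufficiency.} We show that the rejection probability is at most $\alpha/\{x(1-r_0)\}$. It suffices to treat $1/2<b<1$; the endpoints follow by lowering $a$ or $x$ slightly and passing to the limit. Multiply the system by $\alpha/x$, so that rejection means $X_t\ge b$ or $X_{t-1}+X_t\ge1$ for some $t$. For $r\in[r_0,b]$ let $\sigma=1-\log(r/r_0)\in[1/b-1,1]$. Consider the linear forms
\[
 \Lambda_r(y)=\frac{\sigma y_1+y_2}{1-r}
\]
together with those obtained by exchanging $y_1$ and $y_2$. Differentiating in $r$ and evaluating at $r=b$ shows that
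\begin{equation}\label{eq:two}
 b\sigma\ge1-r,\qquad r(1+\sigma)\le1,\qquad r(1+\sigma+\sigma^2)\ge1.
\end{equation}
In particular, all coefficients are at least $1/b$.

Let $\lambda_1y_1+\lambda_2y_2$ be a form that is minimal at $y$, and suppose that its value $g$ is below one. We claim that
\begin{equation}\label{eq:claim}
 \lambda_2(1-y_1)\ge1,\qquad\lambda_1(1-y_2)\ge1.
\end{equation}
By symmetry let the form be $\Lambda_r$, and note that $(1-r)\partial_r\Lambda_r(y)=\Lambda_r(y)-y_1/r$. If $r=r_0$, the form belongs to both families. Minimality then gives $y_1,y_2\le r_0g$, and \eqref{eq:claim} follows. If $r>r_0$, then $y_1=rg$; for $r=b$ this uses $g\ge y_1/b$. Hence $y_1\le r$ and $y_2=g(1-r-\sigma r)\le1-r(1+\sigma)$, and \eqref{eq:claim} follows from \eqref{eq:two}.

Let $G_{t_0}=\Lambda_{r_0}(Y_{t_0})=\alpha/\{x(1-r_0)\}$. For $t>t_0$ let $G_t$ be the value at $Y_t$ of a measurably chosen form that is minimal at $Y_{t-1}$. This is a non-negative supermartingale. If $X_t\ge b$, then $G_t\ge1$. If $G_{t-1}<1$ and $X_{t-1}+X_t\ge1$, then $G_t\ge1$ by \eqref{eq:claim}. Ville's inequality gives the bound.

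\emph{Necessity.} Take a partition $r_0<r_1<\dots<r_n=b$, with $n=0$ if $b=1/2$, and put
\[
 u_i=r_i\sum_{j=i}^{n-1}\Big(\frac1{r_j}-\frac1{r_{j+1}}\Big)(1-r_j).
\]
In the state $(r_i,u_i)$, $i<n$, wait until the first stream has been read. Then move to $(r_{i+1},u_{i+1})$ with probability $r_i/r_{i+1}$, and to $(0,1-r_i)$ otherwise. This is a martingale step. With probability one, either two consecutive readings sum to one, or a reading equals $b$. As the partition is refined, the initial capital $r_0+u_0$ tends to
\[
 r_0+r_0\int_{r_0}^b\frac{1-r}{r^2}\diff r=1-r_0.
\]
Assigning the roles of the two streams by a fair coin makes their initial values equal. Dividing by $r_0+u_0$, we obtain a system starting at $(1/2,1/2)$ that surely reaches $e_t\ge x/\lambda$ or $e_t^{(1)}\ge a/\lambda$ for every $\lambda\ge x(r_0+u_0)$. If $x(1-r_0)<1$, we can take $\lambda\in[\alpha,1)$, and Lemma \ref{lem:reduce} applies.
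\end{proof}

\end{document}
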